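\documentclass[11pt,tbtags,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\pih}{\hat{\pi}}
\newcommand{\Pa}{P_{\mathrm{abs}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MG}{\mathrm{MG}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Hitting times and look-ahead]{Hitting Times and Interlacing Eigenvalues:\\ Sample-Path Constructions with Least Look-Ahead}
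\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Brown, the hitting time of a state for a stationary reversible Markov chain is distributed as a sum of independent modified Geometric variables. Fill and Lyzinski derived this from an intertwining by a signed matrix, and obtained a sample-path construction when that matrix happens to be nonnegative. We show that their matrix is unique, give it in closed form, and prove that it is nonnegative for all transitive chains. For general reversible chains a non-anticipating construction can be impossible, even on three states. However, a genuine link always exists once the dual chain may look a fixed number of steps ahead, and for chains with no eigenvalue cancellation we find the least number of steps with which the summands can be built one after another. A random look-ahead with mean at most the relaxation time also suffices. Finally, we show that bounded look-ahead requires neither reversibility nor stationarity.
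\end{abstract}

\maketitle

\section{Introduction and outline of the technique}\label{S:intro}

Several hitting-time theorems that were first proved with transforms now have sample-path constructions. For birth-and-death passage times these are due to Diaconis and Miclo~\cite{DM} and Fill~\cite{F1}. Fill~\cite{F2} and Miclo~\cite{M} treat reversible absorbing chains using the positivity theorem of Micchelli and Willoughby~\cite{MW}; they obtain a \emph{mixture} of sums of Geometric or Exponential variables. For a stationary start, Brown~\cite{B} found a representation as a single sum of \emph{independent} variables, with parameters given by interlacing eigenvalues (see also~\cite{HZ}).

Fill and Lyzinski~\cite[Theorem~3.16]{FL} proved Brown's theorem by intertwining the given chain with a dual chain whose holding times are the summands. Their intertwining matrix $\gL$ may have negative entries, and then it gives only an identity in law. They showed that $\gL\ge0$ for block star chains, reported knowing no other interesting class with this property, and asked whether $\gL$ is unique.

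We obtain a sample-path construction for every chain to which Brown's theorem applies. One would most like it to be non-anticipating, but Section~\ref{S:ex} shows that this is impossible in general. The question is therefore how far ahead one must look. Our main result, Theorem~\ref{T:main}, shows that
$$
d^*=\min\{d\ge0:\gL\Pa^d\ge0\}
$$
is always finite, where $\Pa$ is the transition matrix with the target made absorbing, and that looking $d^*$ steps ahead gives a genuine link to the same dual. When no eigenvalues cancel, no construction that produces the summands one after another does better. The theorem also shows that $\gL$ is unique and that $d^*=0$ for transitive chains. Theorem~\ref{T:sticky} shows that the look-ahead needed is unbounded even if the summands may be interleaved, while Theorem~\ref{T:random} gives a random look-ahead with mean at most the relaxation time. In Section~\ref{S:general} we remove reversibility and stationarity. Section~\ref{S:second} treats the second representation studied in~\cite{FL}.

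Our positivity arguments use dominance of a Perron pole, a standard device in positive realization theory~\cite{BF}. A warm-up time also appears, in a different role, in the interweaving relations of Miclo and Patie~\cite{MP}. The time $\zeta$ in Theorem~\ref{T:random} is similar in spirit to the conditionally strong quasi-stationary times of Manzo and Scoppola~\cite{MS}.

\smallskip
\emph{Notation}: The chain $X$ runs in discrete time on $\{0,\dots,n\}$, $n\geq 1$, with transition matrix $P$, and $T=\min\{t\ge0:X_t=0\}$. We stop $X$ at time $T$; the stopped chain has matrix $\Pa$. Measures are row vectors, functions are column vectors, and $\one$ is the constant function~$1$. Deleting state $0$ turns $P$ into $P_0$ and a vector $v$ into $v_{-0}$. We put $0^0=1$. For $\rho,\gamma\in[0,1)$ the \emph{modified Geometric} law is $\MG(\rho,\gamma)=\rho\delta_0+(1-\rho)\Geo(1-\gamma)$, which gives mass $(1-\rho)\gamma^t$ to $(t,\infty)$.

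\subsection{Brown's theorem and its dual chain}\label{S:Brown}

Let $P$ be ergodic and reversible, and let $X_0$ have the stationary law $\pi$. After the common eigenvalues of $P$ and $P_0$ are cancelled, with multiplicity, the remaining eigenvalues $\gl_j$ of $P$ and $\gamma_i$ of $P_0$ interlace strictly:
$$
1=\gl_0>\gamma_1>\gl_1>\dots>\gamma_r>\gl_r .
$$
Put $\rho_i=(1-\gamma_i)/(1-\gl_i)\in(0,1)$. Brown's theorem says that
\begin{equation}\label{brown}
\Lc(T)=\MG(\rho_1,\gamma_1)*\dots*\MG(\rho_r,\gamma_r).
\end{equation}
We assume $\gamma_r\ge0$, which is exactly the condition for the factors to be probability laws. (In~\cite{FL} it is assumed that $\gl_r\ge0$.)

For $0\le k\le r$ let $\pih_k(0)=\rho_1\cdots\rho_k$ and $\pih_k(j)=(1-\rho_j)\rho_{j+1}\cdots\rho_k$ for $1\le j\le k$. The dual chain $\Xh$ of~\cite[Lemma~3.10]{FL} lives on $\{0,\dots,r\}$, starts from $\pih=\pih_r$, is absorbed at $0$, and otherwise moves according to
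$$
\Ph(k,\cdot)=\gamma_k\delta_k+(1-\gamma_k)\pih_{k-1}.
$$
It passes down through $r,\dots,1$, skipping each $k$ independently with probability $\rho_k$. Its occupation times are thus independent with laws $\MG(\rho_k,\gamma_k)$.

\subsection{Decompositions and look-ahead}

\begin{definition}\label{D:dec}
Let $X$ be any chain for which $\Lc(T)$ has the form~\eqref{brown}. A \emph{decomposition} of $T$ is a sequence of labels $C_0,C_1,\ldots\in\{0,\dots,r\}$, with $C_t=0$ if and only if $t\ge T$, such that the counts $Y_i=\#\{t:C_t=i\}$, $1\le i\le r$, are independent and $Y_i\sim\MG(\rho_i,\gamma_i)$.

It is \emph{sequential} if the labels occur in consecutive, possibly empty, blocks in some fixed order, and \emph{standard} if that order is $r,\dots,1$. It has \emph{look-ahead $d$} if each $C_t$ is $\Fc_{t+d}$-measurable, where $\Fc_t=\sigma(U,X_0,\dots,X_t)$ for some random element $U$ independent of $X$.
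\end{definition}

In any decomposition $T=Y_1+\dots+Y_r$ on every path. A standard decomposition is the same thing as a copy of $\Xh$ that is absorbed at time $T$. Without a restriction on look-ahead, decompositions exist trivially: wait until $T$ and sample the counts given their sum.

\subsection{Sample-path linking with look-ahead}

Let $X$ have initial law $\mu$, and let $(\pih,\Ph)$ describe any finite or countable chain with absorbing state $0$. A \emph{quasi-link} is a real matrix $\gL$ with rows summing to $1$ such that
$$
\pih\gL=\mu,\qquad \gL\Pa=\Ph\gL,\qquad \gL(k,0)=1_{\{k=0\}} .
$$
It is a \emph{link} if $\gL\ge0$. Given a link, Diaconis and Fill~\cite[Section~2.4]{DF} build a $(\pih,\Ph)$-chain $\Xh$, with $\Xh_t$ a function of $X_0,\dots,X_t$ and independent randomness, such that $\Lc(X_t\mid\Xh_0,\dots,\Xh_t)=\gL(\Xh_t,\cdot)$. Explicitly, $\Xh_t=j$ is chosen with probability proportional to $\Ph(\Xh_{t-1},j)\gL(j,X_t)$, or to $\pih(j)\gL(j,X_0)$ when $t=0$. The two chains are then absorbed simultaneously.

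We apply this construction to a chain that runs $d$ steps ahead of $X$. Introduce countdown states $[0],\dots,[d]$ and set
$$
Z_t=\begin{cases}X_{t+d}&\text{if }T>t+d,\\ [\,(T-t)^+]&\text{otherwise.}\end{cases}
$$
Then $Z$ is a Markov chain, absorbed in $[0]$ at time $T$, and $Z_t$ is $\Fc_{t+d}$-measurable. Its transition matrix $Q$ agrees with $P_0$ on $\{1,\dots,n\}$, has $Q(x,[d])=P(x,0)$, and sends $[s]$ to $[(s-1)^+]$. Let $K_d(x,\cdot)$ be the law of $Z_0$ given $X_0=x$. For $d=0$ we have $Z=X$.

\begin{lemma}\label{L:ahead}
If $\gL$ is a quasi-link for $X$, then $\gL K_d$ is a quasi-link for $Z$ with the same dual. It is a link if and only if $\gL\Pa^d\ge0$. In that case the dual can be built with look-ahead $d$ so that it is absorbed at time $T$.
\end{lemma}

\begin{proof}
Both $\Pa K_d$ and $K_dQ$ give the law of $Z_1$ given $X_0$. Hence $\gL K_dQ=\Ph\gL K_d$, and $\pih\gL K_d=\Lc(Z_0)$. For $x\in\{1,\dots,n\}$ we have $(\gL K_d)(k,x)=(\gL\Pa^d)(k,x)$. Since $(\gL\Pa^s)(k,0)=\Ph^s(k,0)$, column $0$ of $\gL\Pa^d$ is nonnegative, and $(\gL K_d)(k,[s])$ is the probability that the dual started at $k$ is absorbed at time exactly $s$. This proves the first two claims. The third follows by linking to $Z$.
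\end{proof}

\section{An illustrative example: three states}\label{S:ex}

Consider the lazy birth-and-death chain
$$
P=\frac1{48}\begin{pmatrix}43&5&0\\12&30&6\\0&12&36\end{pmatrix},\qquad \pi=\frac1{39}(24,10,5).
$$
Here $(\gamma_1,\gl_1,\gamma_2,\gl_2)=(\frac78,\frac{13}{16},\frac12,\frac{11}{24})$ and $(\rho_1,\rho_2)=(\frac23,\frac{12}{13})$.

\begin{proposition}\label{P:ex}
For this chain no decomposition, sequential or not, has look-ahead~$0$.
\end{proposition}

\begin{proof}
Suppose one does, and let $m=\PP(X_0=1,C_0=2)$. The event $\{T=1,C_0=2\}$ equals $\{Y_1=0,Y_2=1\}$, which has probability $\frac1{39}$. By the Markov property it also has probability $mP(1,0)$, so $m=\frac4{39}$. Since $\PP_1(T>t)=\frac23(\frac78)^t+\frac13(\frac12)^t$,
$$
\PP(C_0=2,\,T>t)\ge m\,\PP_1(T>t)\sim\tfrac8{117}(\tfrac78)^t .
$$
But the left side is at most
$$
\PP(Y_2>0,\,Y_1+Y_2>t)\sim(1-\rho_1)(1-\rho_2)\frac{1-\gamma_2}{\gamma_1-\gamma_2}\,\gamma_1^t=\tfrac4{117}(\tfrac78)^t,
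$$
a contradiction.
\end{proof}

So changing the dual cannot help: no chain linked to $X$ itself has Brown's summands as the occupation times of a partition of its transient states. On the other hand, formula~\eqref{entries} below shows that the only entry of $\gL\Pa^d$ that can be negative is a positive multiple of $4(7/4)^d-10$. Thus $d^*=2$, and looking two steps ahead is enough.

\section{Reversible chains}\label{S:rev}

\subsection{Statement of results}

Throughout this section we use the setting of Section~\ref{S:Brown}. Let $E_\theta$ be the spectral projection of $P$ for the eigenvalue $\theta$. We shall see that $w_j:=E_{\gl_j}(0,0)>0$. For $1\le j\le r$ define
$$
\phi_j(x)=E_{\gl_j}(x,0)/w_j,\qquad \beta_j(x)=\pi(x)\bigl(1-\phi_j(x)\bigr).
$$
Define rational functions $S_k$ ($0\le k\le r$) and $R_k$ ($1\le k\le r$), and partial-fraction coefficients $W(k,j)$, by
\begin{equation}\label{RS}
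S_k(z)=\prod_{i=k+1}^r\frac{z-\gamma_i}{\rho_i(z-\gl_i)},\qquad
R_k(z)=\frac{1-\gl_k}{z-\gl_k}\,S_k(z)=\sum_{j=k}^rW(k,j)\frac{1-\gl_j}{z-\gl_j}.
\end{equation}

\begin{theorem}\label{T:main}
Let $X$ be ergodic, reversible and stationary, with $\gamma_r\ge0$.
\begin{enumerate}
\item[(a)] There is exactly one quasi-link $\gL$ between $(\pi,\Pa)$ and $(\pih,\Ph)$. Its rows are $\gL(0,\cdot)=\delta_0$ and the convex combinations
\begin{equation}\label{formula}
\gL(k,\cdot)=\sum_{j=k}^rW(k,j)\,\beta_j,\qquad 1\le k\le r .
\end{equation}
\item[(b)] The number $d^*=\min\{d\ge0:\gL\Pa^d\ge0\}$ is finite. The matrix $\gL K_{d^*}$ is a link, and it yields a standard decomposition with look-ahead $d^*$.
\item[(c)] If $r=n$, then no sequential decomposition, in any order, has look-ahead less than $d^*$.
\item[(d)] If $P^t(x,x)$ is independent of $x$ for every $t$, then $d^*=0$; that is, $\gL$ is itself a link.
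\end{enumerate}
\end{theorem}

Part (a) answers the question in~\cite[Remark~3.17]{FL}. Part (d) covers all ergodic symmetric random walks on finite groups, vertex-transitive graphs and distance-regular graphs, made lazy if needed to ensure $\gamma_r\geq0$.

The next theorem allows arbitrary interleaving of the labels and does not assume $r=n$. For $0<\varepsilon\le1$, let $P^{(\varepsilon)}$ be obtained from $P$ by replacing row $0$ with $(1-\varepsilon)\delta_0+\varepsilon P(0,\cdot)$. This chain is again ergodic and reversible, and we shall see that it has the same $\gamma_1,\dots,\gamma_r$.

\begin{theorem}\label{T:sticky}
Suppose that $P_0$ is irreducible, $r\ge2$ and $\gamma_2>0$. For the stationary $P^{(\varepsilon)}$-chain, both $d^*$ and the least look-ahead among all decompositions equal
$$
\frac{\log(1/\varepsilon)}{\log(\gamma_1/\gamma_2)}+O(1)\qquad\text{as }\varepsilon\to0 .
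$$
\end{theorem}

In particular, a deterministic look-ahead cannot be bounded in terms of the number of states or the relaxation time. A random one can.

\begin{theorem}\label{T:random}
If $r\ge2$, there are a standard decomposition and an $(\Fc_t)$-stopping time $\zeta\le T$ such that $Y_2,\dots,Y_r$ are $\Fc_\zeta$-measurable and
$$
\PP(\zeta>t)\le\gl_1^t,\qquad t=0,1,\dots.
$$
Thus $C_t$ is known by time $\max(t,\zeta)$, and $\EE\,\zeta\le1/(1-\gl_1)$, which is at most the relaxation time of $P$.
\end{theorem}

\subsection{The quasi-link in closed form}

We first recall some spectral facts, essentially from~\cite{AB,B}, with their short proofs. By Cramer's rule,
$$
g(z):=(z-P)^{-1}(0,0)=\frac{\prod_{i=1}^r(z-\gamma_i)}{\prod_{j=0}^r(z-\gl_j)}=\sum_\theta\frac{E_\theta(0,0)}{z-\theta}.
$$
Each $E_\theta$ is an orthogonal projection in $\ell^2(\pi)$. So $E_\theta(0,0)\ge0$, with equality only if the column $E_\theta(\cdot,0)$ vanishes. It follows that $w_j>0$, that $w_0=\pi(0)=\prod_i\rho_i$, and that, with $\phi_0=\one$,
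\begin{equation}\label{spec}
P^t(x,0)=\sum_{j=0}^rw_j\gl_j^t\phi_j(x)\qquad\text{for all }x\text{ and }t\ge0 .
\end{equation}
The first-passage identity $\pi(0)=\sum_{s\le t}\PP(T=s)P^{t-s}(0,0)$ gives $\pi(0)/(z-1)=g(z)\,\EE z^{-T}$. Hence
\begin{equation}\label{pgf}
\EE z^{-T}=\prod_{i=1}^r\rho_i\frac{z-\gl_i}{z-\gamma_i},
\end{equation}
which is~\eqref{brown}.

Now expand $\one$ in eigenfunctions of $P_0$. The function $\pi_{-0}(z-P_0)^{-1}\one=(1-\EE z^{-T})/(z-1)$ has poles exactly at $\gamma_1,\dots,\gamma_r$. Its residue at an eigenvalue of $P_0$ is the squared $\ell^2(\pi_{-0})$-norm of the corresponding component of $\one$. Therefore
$$
\one=h_1+\dots+h_r\quad\text{on }\{1,\dots,n\},\qquad P_0h_i=\gamma_ih_i,\qquad h_i\ne0 .
$$
In particular the $\gamma_i$ and $h_i$ depend only on $P_0$. With $p_i=\pi_{-0}h_i>0$ we have
\begin{equation}\label{tails}
\PP_x(T>t)=\sum_ih_i(x)\gamma_i^t,\qquad \PP(T>t)=\sum_ip_i\gamma_i^t ,
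\end{equation}
and computing residues gives
\begin{equation}\label{pi}
p_i=(1-\rho_i)\prod_{j\ne i}\rho_j\frac{\gamma_i-\gl_j}{\gamma_i-\gamma_j}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
For $k\le j\le r$, the number $W(k,j)$ has the sign of
$$
\prod_{i>k}(\gl_j-\gamma_i)\Big/\prod_{i\ge k,\,i\ne j}(\gl_j-\gl_i).
$$
By interlacing, each product has exactly $j-k$ negative factors, so $W(k,j)>0$. Setting $z=1$ in~\eqref{RS} gives $\sum_jW(k,j)=1$.

Each $\beta_j$ has total mass $1$ and vanishes at $0$. Reversibility and~\eqref{spec} at $t=0$ give
\begin{equation}\label{beta}
\beta_jP=\gl_j\beta_j+(1-\gl_j)\pi,\qquad \pi=\pi(0)\delta_0+\sum_{j=1}^rw_j\beta_j .
\end{equation}
So the span of the $r$ vectors $(\beta_j)_{-0}$ contains $\pi_{-0}$ and is invariant under $P_0$. It therefore contains the $r$ independent left eigenvectors $x\mapsto\pi(x)h_i(x)$, and these form a basis of it. For a function $f$ let $\langle f\rangle$ be the row vector
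$$
\langle f\rangle(x)=\pi(x)\sum_{i=1}^rf(\gamma_i)h_i(x),\qquad x\ne0 .
$$
Solving the first equation of~\eqref{beta} in this basis gives
\begin{equation}\label{beta2}
(\beta_j)_{-0}=\Bigl\langle\frac{1-\gl_j}{z-\gl_j}\Bigr\rangle .
\end{equation}
Hence the matrix defined by~\eqref{formula} has $\gL(k,\cdot)_{-0}=\langle R_k\rangle$.

Directly from~\eqref{RS},
$$
S_k=\rho_kS_{k-1}+(1-\rho_k)R_k,\qquad zR_k=\gamma_kR_k+(1-\gamma_k)S_{k-1}.
$$
These are scalar forms of the spoke-breaking identities of~\cite[Theorem~3.7]{FL}. Since $\langle S_0\rangle=0$, iterating the first gives $\langle S_k\rangle=(\pih_k\gL)_{-0}$. As $S_r=1$, we get $\pih\gL=\pi$ off state $0$. Since $\langle zf\rangle=\langle f\rangle P_0$, the second identity gives $\gL\Pa=\Ph\gL$ off column $0$. The entries in column $0$ then agree because all rows sum to $1$. So $\gL$ is a quasi-link.

Any quasi-link $\gL'$ satisfies $\pih\Ph^t\gL'=\pi\Pa^t$ for all $t$. For uniqueness it thus suffices to show that $\pih,\pih\Ph,\dots,\pih\Ph^r$ are linearly independent. Suppose that $\pih f(\Ph)=0$ for a polynomial $f$ of degree at most $r$. Since $(\pih\Ph^t)(0)=1-\sum_ip_i\gamma_i^t$, we get $f(1)=\sum_ip_if(\gamma_i)\gamma_i^t$ for all $t\ge0$. So $f$ vanishes at $1,\gamma_1,\dots,\gamma_r$, and $f=0$.
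\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(d)]
Letting $t\to\infty$ shows that $\pi$ is uniform. Each $E_\theta$ is then a symmetric positive semidefinite matrix. It is a polynomial in $P$, so its diagonal is constant. Hence $|\phi_j|\le1$, so $\beta_j\ge0$, and $\gL\ge0$ by~\eqref{formula}.
\end{proof}

\subsection{Finite look-ahead suffices}

\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
By interlacing, $R_k(\gamma_i)$ is positive for $i\le k$ and zero for $i>k$. For $k,x\ne0$ we have
\begin{equation}\label{entries}
(\gL\Pa^d)(k,x)=\pi(x)\sum_{i=1}^kR_k(\gamma_i)\,\gamma_i^d\,h_i(x).
\end{equation}
Let $c=c(x)$ be the least index with $h_c(x)\ne0$. Then $h_c(x)>0$: if $c=r$ it equals $1$, and otherwise we let $t\to\infty$ in~\eqref{tails}. So~\eqref{entries} vanishes if $k<c$ and is nonnegative if $k=c$.

Let $c<i\le k$. The function $S_k$ is positive and nondecreasing on $[\gamma_k,1]$, and $\gl_k\le\gl_i$. Therefore
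$$
\frac{R_k(\gamma_i)}{R_k(\gamma_c)}\le\frac{\gamma_c-\gl_k}{\gamma_i-\gl_k}\le\frac{1-\gl_i}{\gamma_i-\gl_i}=\frac1{1-\rho_i}.
$$
It follows that $\gL\Pa^d\ge0$ whenever
\begin{equation}\label{suff}
\sum_{i>c(x)}\frac{|h_i(x)|}{1-\rho_i}\Bigl(\frac{\gamma_i}{\gamma_{c(x)}}\Bigr)^d\le h_{c(x)}(x)\qquad\text{for all }x\ne0 .
\end{equation}
This holds for large $d$. Lemma~\ref{L:ahead} completes the proof.
\end{proof}

\subsection{Optimality among sequential decompositions}

\begin{proof}[Proof of Theorem~\ref{T:main}(c)]
Suppose that a sequential decomposition has look-ahead $d$. Let $\Kc$ be the set of laws $F$ on the nonnegative integers for which some row vector $m\ge0$ satisfies
$$
F\bigl((d+t,\infty)\bigr)=mP_0^t\one\qquad\text{for all }t\ge0 .
$$
This set is convex. Let $G_i\sim\Geo(1-\gamma_i)$ be independent of the $Y$'s, and write $Y_L=\sum_{l\in L}Y_l$. Call an ordering of the labels \emph{good} if $\Lc(G_i+Y_L)\in\Kc$ for each label $i$, where $L$ is the set of labels that come after $i$.

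The order of the given decomposition is good. Indeed, $\{C_0=i\}$ is the event that $Y_i>0$ and all earlier counts vanish. It has positive probability, and given this event $T$ has the law of $G_i+Y_L$. Since the event lies in $\Fc_d$, the Markov property lets us take $m(x)=\PP(X_d=x\mid C_0=i)$.

Next suppose that, in a good order, $i$ comes immediately before $j$, where $i<j$. Let $L$ be the set of labels after $j$. We claim that exchanging $i$ and $j$ gives a good order. Only two of the required laws change. For $u<1$ put
$$
f_u(z)=\Bigl(1+\frac{z-1}{1-u}\Bigr)\frac{(1-\gamma_i)(1-\gamma_j)}{(z-\gamma_i)(z-\gamma_j)}\,\EE z^{-Y_L}.
$$
The old laws, those of $G_i+Y_j+Y_L$ and $G_j+Y_L$, have transforms $f_{\gl_j}$ and $f_{\gamma_i}$. The new ones, those of $G_j+Y_i+Y_L$ and $G_i+Y_L$, have transforms $f_{\gl_i}$ and $f_{\gamma_j}$. Now $f_u$ is affine in $1/(1-u)$, and $\gl_j<\gamma_j<\gl_i<\gamma_i$. So both new laws are mixtures of the old ones, and the claim follows.

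By repeated exchanges, the standard order is good. In that order the law attached to $k$ is that of the absorption time of $\Xh$ from $k$. So for each $k\ge1$ there is $m_k\ge0$ with
$$
m_kP_0^t\one=1-\Ph^{d+t}(k,0)=(\gL\Pa^d)(k,\cdot)_{-0}\,P_0^t\one,\qquad t\ge0 .
$$
When $r=n$, the vectors $P_0^t\one=\sum_i\gamma_i^th_i$ span $\mathbb R^n$. Hence $(\gL\Pa^d)(k,\cdot)_{-0}=m_k\ge0$. Row $0$ and column $0$ are always nonnegative, so $d\ge d^*$.
\end{proof}

\begin{remark}\label{R:rn}
The hypothesis $r=n$ cannot be dropped from (c). For $x,y\in\{1,2,3\}$ let $P(x,y)=xy/28$, $P(x,0)=1-3x/14$ and $P(0,x)=\frac7{45}P(x,0)$, with $P(0,0)=\frac{11}{15}$. Then $\pi=(45,7,7,7)/66$, $r=2$, and $(\gamma_1,\gl_1,\gamma_2,\gl_2)=(\frac12,\frac13,0,-\frac1{10})$. Here $h_1(x)=3x/7$, and~\eqref{entries} gives $\gL(2,3)=-\frac1{12}$, so $d^*\ge1$.

Now set $C_0=2$ with probability $\frac57,\frac17,0$ according as $X_0=1,2,3$, and give all other times before $T$ the label $1$. Then $\PP(C_0=2)=\frac1{11}=1-\rho_2$. Given $C_0=2$, the variable $T-1$ has law $\MG(\frac34,\frac12)=\MG(\rho_1,\gamma_1)$. By subtraction from~\eqref{brown}, $T$ has this same law given $C_0\ne2$. This is a standard decomposition with look-ahead $0$.

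We do not determine the exact least look-ahead in general when $r<n$, or when interleaving is allowed.
\end{remark}

\subsection{Interleaved decompositions}

\begin{proof}[Proof of Theorem~\ref{T:sticky}]
Since $P_0$ is irreducible, its Perron eigenfunction is positive and so is not orthogonal to $\one$. Thus $h_1>0$. We first show that any decomposition with look-ahead $d$ satisfies
\begin{equation}\label{lower}
\Bigl(\frac{\gamma_2}{\gamma_1}\Bigr)^d\le\frac{\max h_1}{\min h_1}\cdot\frac{1-\pi(0)}{\pi(0)}\cdot\frac{1-\gamma_2}{\gamma_1-\gl_2}.
\end{equation}
The event $D=\{C_0=2,\,T>d\}$ lies in $\Fc_d$ and contains $\{T=Y_2>d\}$. Hence
$$
\PP(D)\ge\frac{\pi(0)}{\rho_2}(1-\rho_2)\gamma_2^d=\pi(0)\frac{\gamma_2-\gl_2}{1-\gamma_2}\,\gamma_2^d .
$$
By the Markov property and~\eqref{tails},
$$
\lim_{t\to\infty}\gamma_1^{-t}\,\PP(D,\,T>t)=\gamma_1^{-d}\,\EE[h_1(X_d);D]\ge\gamma_1^{-d}\,\PP(D)\min h_1 .
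$$
On the other hand $D\subseteq\{Y_2>0\}$, and $\EE[z^{-T};Y_2>0]=\frac{\gamma_2-\gl_2}{z-\gl_2}\,\EE z^{-T}$. Comparing residues at the dominant pole $\gamma_1$ gives
$$
\lim_{t\to\infty}\gamma_1^{-t}\,\PP(Y_2>0,\,T>t)=p_1\frac{\gamma_2-\gl_2}{\gamma_1-\gl_2}.
$$
Since $p_1\le(1-\pi(0))\max h_1$, we obtain~\eqref{lower}.

The stationary law of $P^{(\varepsilon)}$ is proportional to $(\pi(0),\varepsilon\pi_{-0})$, and $P_0$, the $\gamma_i$ and the $h_i$ do not depend on $\varepsilon$. As $\gamma_1-\gl_2>\gamma_1-\gamma_2$, the right side of~\eqref{lower} is $O(\varepsilon)$. This is the required lower bound.

For the upper bound, note that $\prod_i\rho_i$, the stationary mass at $0$, tends to $1$. So $\rho_i\to1$ and $\gl_i\to\gamma_i$ for every $i$. By~\eqref{pi}, $1-\rho_i\sim p_i$, and $p_i$ is asymptotic to a positive multiple of $\varepsilon$. Thus~\eqref{suff}, in which now $c(x)=1$, holds once $(\gamma_2/\gamma_1)^d$ is at most a suitable constant times $\varepsilon$. This bounds $d^*$, and with it the least look-ahead.
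\end{proof}

\subsection{Random look-ahead}

\begin{proof}[Proof of Theorem~\ref{T:random}]
Take independent $Y_i\sim\MG(\rho_i,\gamma_i)$, for the moment unrelated to $X$. Write $Y'=(Y_2,\dots,Y_r)$, let $|y|$ denote the sum of the coordinates of $y$, and put $s(t)=\PP(|Y'|=t)$ and $f(t)=\PP(T=t)$. Define
\begin{align*}
F(t,y)&=\PP\bigl(Y'=y,\,Y_1>0\bigm|Y_1+|Y'|=t\bigr)\\
&=1_{\{|y|<t\}}\,\PP(Y'=y)\,\rho_1(\gamma_1-\gl_1)\,\frac{\gamma_1^{t-1-|y|}}{f(t)}.
\end{align*}
For $t\ge1$ we have $f(t)=\sum_ip_i(1-\gamma_i)\gamma_i^{t-1}$, so $f(t)/\gamma_1^{t-1}$ is nonincreasing. Hence $F(t,y)$ is nondecreasing in $t$, and $F(0,y)=0$.

By interlacing, the transform of $|Y'|$ has positive residues at $\gamma_2,\dots,\gamma_r$, all of which lie in $[0,\gl_1)$. So $s(u+1)\le\gl_1s(u)$ for $u\ge1$. Consequently, for $t\ge1$,
\begin{align*}
\frac{f(t)}{\rho_1}&=s(t)+(\gamma_1-\gl_1)\sum_{u=0}^{t-1}s(u)\gamma_1^{t-1-u}\\
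&\ge s(t)\Bigl[1+(\gamma_1-\gl_1)\sum_{u=1}^{t-1}\gl_1^{u-t}\gamma_1^{t-1-u}\Bigr]=s(t)\Bigl(\frac{\gamma_1}{\gl_1}\Bigr)^{t-1}.
\end{align*}
That is, $1-\sum_yF(t,y)=\rho_1s(t)/f(t)\le(\gl_1/\gamma_1)^{t-1}$, which tends to $0$.

We may therefore sample a pair $(\sigma,\xi)$, independent of $X$ and with $\sigma$ a nonnegative integer, such that $\PP(\sigma<t,\,\xi=y)=F(t,y)$. Now redefine the counts as follows. If $T>\sigma$, set $Y'=\xi$ and $Y_1=T-|\xi|$. If $T\le\sigma$, set $Y_1=0$ and sample $Y'$ from its conditional law given that its coordinates sum to $T$. Given $T=t$, the vector $(Y_1,Y')$ then has the conditional law of the independent counts given that their sum is $t$. Its unconditional law is thus the product law.

Assign the labels in the standard order. The vector $Y'$ is known at time $\zeta=\min(\sigma,T)$, and
$$
\PP(\zeta>t)=\PP(\sigma\ge t+1)\,\PP(T>t)\le(\gl_1/\gamma_1)^t\gamma_1^t=\gl_1^t .\qedhere
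$$
\end{proof}

\section{Chains that need not be reversible or stationary}\label{S:general}

\begin{theorem}\label{T:general}
Let $X$ be any finite Markov chain, with any initial law. Suppose that
$$
\Lc(T)=\MG(\rho_1,\gamma_1)*\dots*\MG(\rho_r,\gamma_r)
$$
for some $\rho_i\in[0,1)$ and $1>\gamma_1\ge\dots\ge\gamma_r\ge0$. Then $T$ has a standard decomposition with finite look-ahead.
\end{theorem}

The derivation of~\eqref{pgf} does not use reversibility. So the theorem applies to every stationary ergodic chain whose uncancelled eigenvalues are real and can be paired so that $\gl_i<\gamma_i$ and $\gamma_i\geq 0$.

It also applies, with all $\rho_i=0$, to the passage time of an upward skip-free chain whose absorbed transition matrix has nonnegative real eigenvalues. That time is a convolution of Geometric laws (\cite{BS}, \cite[Theorem~1.2]{F2}). The non-anticipating construction in~\cite{F2} assumes in addition that the spectral polynomials of the matrix are nonnegative.

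A quasi-link need not exist in this generality, because the law of $X_t$ may involve eigenvalues that do not affect $\Lc(T)$. We instead split off one summand at a time by a stopping rule for the chain $Z$.

\subsection{Dominant poles}

Write $A=P_0$. Let $p$ be a common multiple of the periods of the irreducible blocks of $A$, and put $B=A^p$. Every irreducible diagonal block of $B$ is then primitive or is the $1\times1$ zero matrix. The next lemma is a standard consequence of Perron--Frobenius theory.

\begin{lemma}\label{L:pole}
Let $\nu\ge0$ be a row vector, $x\neq0$ a state, and $f(z)=(\nu(z-B)^{-1})(x)$. Either $f$ has no nonzero pole, or it has a unique pole $w$ of largest modulus. In the second case $w>0$, and the leading Laurent coefficient of $f$ at $w$ is positive.
\end{lemma}

\begin{proof}
Delete the states that lie on no $B$-path from the support of $\nu$ to $x$. This removes whole blocks and does not change $f$. If nothing remains, or if what remains is nilpotent, there is no nonzero pole. Otherwise its spectral radius $w>0$ is its only eigenvalue of modulus $w$. Paths through a primitive block of spectral radius $w$ give $(\nu B^m)(x)\ge cw^m$ for some $c>0$ and all large $m$, so $w$ is a pole. The sign follows from $f(z)>0$ for $z>w$.
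\end{proof}

Fix $\gamma\in[0,1)$. Call an eigenvalue $z$ of $B$ \emph{small} if $z=0$ or $|z|<\gamma^p$, and \emph{principal} if $z>0$ and $z\ge\gamma^p$. Let $H$ be analytic near the spectrum of $B$, with $H(\bar z)=\overline{H(z)}$. Then
\begin{equation}\label{res}
(\nu B^mH(B))(x)=\sum\Res\,z^mH(z)f(z),
\end{equation}
and $z=0$ contributes nothing when $m\ge n$. By Lemma~\ref{L:pole}, either all poles of $f$ are small, or its dominant pole $w$ is principal. In the latter case:
\begin{enumerate}
\item[(i)] If $H(w)>0$, then \eqref{res} is at least $cw^m$ for some $c>0$ and all large $m$.
\item[(ii)] If $w=\gamma^p$, $H(w)=0<H'(w)$, and $H$ vanishes near the small eigenvalues, then \eqref{res} is nonnegative for large $m$. Indeed only $w$ contributes, and its contribution is either zero or $w^m$ times a polynomial in $m$ with positive leading coefficient.
\end{enumerate}
Call $H$ \emph{admissible} if it vanishes near the small eigenvalues and, at each principal eigenvalue $w$, satisfies the hypothesis of (i) or of (ii). For admissible $H$ and any $\nu\ge0$, we conclude that $\nu B^mH(B)\ge0$ for all large $m$.

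\subsection{Splitting off one summand}

\begin{lemma}\label{L:peel}
Suppose that $T$ has the law of $T^\circ=Y^\circ+T'$, where $Y^\circ\sim\MG(\rho,\gamma)$ and $T'$ are independent, and $T'$ is a sum of independent $\MG(\rho_i,\gamma_i)$ variables with all $\gamma_i\ge\gamma$. Then for some $d$ the chain $Z$ has a randomized stopping time $Y\le T$ such that $(Y,T-Y)$ has the law of $(Y^\circ,T')$, and the laws $\Lc(Z_Y\mid Y=t)$ form a finite set.
\end{lemma}

\begin{proof}
Let $a=\Lc(X_0)_{-0}$, let $b$ be the column vector $(P(x,0))_{x\ne0}$, and put
$$
q(u)=\frac{\EE[u^{-Y^\circ};Y^\circ>0]}{\EE u^{-Y^\circ}}=\frac{(1-\rho)(1-\gamma)}{(1-\rho)(1-\gamma)+\rho(u-\gamma)}.
$$
This function is analytic and positive on $[\gamma,\infty)$. For $t\ge0$ define $H_t$ near the spectrum of $B$ by
$$
H_t(z)=\begin{cases}q(z^{1/p})\,(\gamma/z^{1/p})^t&\text{near principal eigenvalues,}\\1&\text{near small eigenvalues,}\\1_{\{t=0\}}&\text{near all other eigenvalues,}\end{cases}
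$$
with the principal branch of the root. For $m\ge n$ and $d=pm$ set
$$
v_t=aA^tB^mH_t(B),\qquad e_t=v_tA-v_{t+1}=aA^{t+1}B^m(H_t-H_{t+1})(B).
$$
The vector $v_t$ will turn out to be $\PP(Y>t,\,Z_t=\cdot)$ on $\{1,\dots,n\}$.

\smallskip
\emph{Step 1: For $m$ large, $v_0\le aA^d$, and $e_t\ge0$ and $v_t\ge0$ for all $t$.}
The function $1-H_0$ is zero if $\rho=0$ and admissible otherwise. This gives the first inequality. Each $H_t-H_{t+1}$ is also zero or admissible. For $t\ge1$ we have $z(H_{t+p}-H_{t+p+1})=\gamma^p(H_t-H_{t+1})$, and hence
\begin{equation}\label{period}
e_{t+p}=\gamma^pe_t,\qquad t\ge1 .
\end{equation}
So only $e_0,\dots,e_p$ need be considered, and these are nonnegative for large $m$.

For $v_0(x)$, use~\eqref{res} with $\nu=a$. If all poles of $f$ are small, then $v_0(x)=(aA^d)(x)\ge0$. Otherwise (i) applies.

Now let $t\ge1$. If $\gamma=0$, then $v_t=0$. If $\gamma>0$, write $t=j+kp$ with $1\le j\le p$ and $k\ge0$, and take $\nu=aA^j$. Then $v_t(x)$ is the sum of the residues of $z^{m+k}H_t(z)f(z)$. If all poles of $f$ are small, this sum is $(aA^{d+t})(x)\ge0$. Otherwise, note that $z^kH_t=\gamma^{pk}H_j$ near the principal poles. By (i) these poles contribute at least $c\gamma^{p(m+k)}$ for large $m$, uniformly in $k$. The small poles contribute $O(\theta^{m+k})$ for some $\theta<\gamma^p$, and the other poles contribute nothing. So $v_t(x)\ge0$ for all $k$ once $m$ is large.

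\smallskip
\emph{Step 2: For $t\ge0$ and $s\ge1$,}
\begin{equation}\label{visible}
v_tA^{s-1}b=\PP(Y^\circ>t,\,T^\circ=t+d+s).
\end{equation}
The left side is the sum of the residues of $u^{d+t+s-1}H_t(u^p)\,a(u-A)^{-1}b$. Now $a(u-A)^{-1}b=\EE u^{-T}-\PP(T=0)$, whose poles lie in $[\gamma,1)$ and have order at most $n\le d$. A pole at $0$ contributes nothing, and near a positive pole $H_t(u^p)=q(u)(\gamma/u)^t$.

The function $q(u)\,\EE u^{-T}=\EE[u^{-T^\circ};Y^\circ>0]$ also has all its poles in $[\gamma,1)$, where $q$ is analytic. So its poles are poles of $\EE u^{-T}$, of no higher order. The left side of~\eqref{visible} therefore equals
$$
\gamma^t\sum\Res\,u^{d+s-1}\,\EE[u^{-T^\circ};Y^\circ>0]=\gamma^t\,\PP(Y^\circ>0,\,T^\circ=d+s).
$$
By lack of memory, this is the right side of~\eqref{visible}.

\smallskip
\emph{Step 3: The stopping time.}
Extend $v_t$ to the state space of $Z$ by
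$$
v_t([s])=\PP(Y^\circ>t,\,T^\circ=t+s),\qquad 0\le s\le d .
$$
Then $0\le v_0\le\Lc(Z_0)$. The vector $v_tQ-v_{t+1}$ equals $e_t$ on $\{1,\dots,n\}$. At $[s]$ it equals $\PP(Y^\circ=t+1)\PP(T'=s)$; for $s=d$ this uses~\eqref{visible}. Hence $0\le v_{t+1}\le v_tQ$.

If we have not stopped before time $t$, continue with probability $v_t(Z_t)/(v_{t-1}Q)(Z_t)$, reading $\Lc(Z_0)$ for $v_{-1}Q$. Let $Y$ be the time at which we stop. By induction, $\PP(Y>t,\,Z_t=\cdot)=v_t$. Since $v_t([0])=0$, we have $Y\le T$. By~\eqref{visible} and the definition of $v_t([s])$,
$$
\PP(Y>t,\,T=t+s)=\PP(Y^\circ>t,\,T^\circ=t+s),\qquad t\ge0,\ s\ge1 .
$$
Together with $\Lc(T)=\Lc(T^\circ)$, this shows that $(Y,T)$ has the law of $(Y^\circ,T^\circ)$.

Finally, $\PP(Y=t+1,\,Z_{t+1}=\cdot)=v_tQ-v_{t+1}$. By~\eqref{period}, this vector is multiplied by $\gamma^p$ when $t\ge1$ is increased by $p$. So only finitely many conditional laws occur.
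\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
We use induction on $r$, over all finite chains and all initial laws. For $r=1$ take $C_t=1_{\{t<T\}}$. For $r>1$ apply Lemma~\ref{L:peel} with $(\rho,\gamma)=(\rho_r,\gamma_r)$, and give the times $t<Y$ the label $r$.

Given $Y=t$, the process $(Z_{t+s})_{s\ge0}$ is a $Q$-chain. Its initial law belongs to a fixed finite set, and its absorption time has law $\MG(\rho_1,\gamma_1)*\dots*\MG(\rho_{r-1},\gamma_{r-1})$. By induction, each of these finitely many chains has a standard decomposition with look-ahead at most some $d'$. Apply the appropriate one from time $Y$, using fresh randomness. The counts $Y_1,\dots,Y_{r-1}$ then have the product law conditionally on $Y$. Each $C_t$ is determined by $Z_0,\dots,Z_{t+d'}$ and independent randomness, so the look-ahead relative to $X$ is $d+d'$.
\end{proof}

\section{The compound Geometric representation}\label{S:second}

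Return to the setting of Section~\ref{S:rev}, and assume $\gl_r>0$. Brown's second representation writes $T$ as a sum of a Geometric number of iid variables. For it, Fill and Lyzinski~\cite[Theorem~4.5]{FL} construct a countable dual chain and a quasi-link $\gL'$ with rows $\delta_0,\mu_1,\mu_2,\dots$, where
$$
\mu_i=\frac{P^{i-1}(0,0)\,\pi-\pi(0)P^{i-1}(0,\cdot)}{P^{i-1}(0,0)-\pi(0)}
=\frac{\sum_{j=1}^rw_j\gl_j^{i-1}\beta_j}{\sum_{j=1}^rw_j\gl_j^{i-1}}.
$$
The second form follows from~\eqref{spec} and reversibility. Thus the rows of both quasi-links are convex combinations of the same vectors $\beta_j$. Unlike $\gL$, however, $\gL'$ cannot always be repaired by looking ahead.

\begin{proposition}
The matrix $\gL'K_d$ is a link for some $d$ if and only if all irreducible blocks of $P_0$ have the same spectral radius. This holds, in particular, when $P_0$ is irreducible.
\end{proposition}

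\begin{proof}
By reversibility $P_0$ is block diagonal, and $h_1$ is positive on the blocks of spectral radius $\gamma_1$ and zero on the others. So the condition says that $h_1>0$ everywhere. By~\eqref{beta2}, for $x\ne0$,
$$
(\beta_j\Pa^d)(x)=(1-\gl_j)\,\pi(x)\sum_{i=1}^r\frac{\gamma_i^d\,h_i(x)}{\gamma_i-\gl_j}.
$$
If $h_1>0$, this is positive for all $j$ and $x$ once $d$ is large, and then $\gL'\Pa^d\ge0$.

If $h_1(x)=0$, then for every $d$ a geometric series expansion gives
$$
(\beta_1\Pa^d)(x)=-(1-\gl_1)\,\pi(x)\sum_{t\ge0}\gl_1^{-t-1}\,\PP_x(T>d+t).
$$
This is negative, because $\gamma_r>0$ makes $T$ unbounded from every state $x\neq0$. Since $\mu_i\to\beta_1$, we get $(\mu_i\Pa^d)(x)<0$ for large $i$. In both cases the conclusion follows from Lemma~\ref{L:ahead}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D.~J. Aldous and M.~Brown. Inequalities for rare events in time-reversible Markov chains~I. In \emph{Stochastic Inequalities}, IMS Lecture Notes Monogr. Ser. 22, 1992, 1--16.

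\bibitem{BF} L.~Benvenuti and L.~Farina. A tutorial on the positive realization problem. \emph{IEEE Trans. Automat. Control} 49 (2004), 651--664.

\bibitem{B} M.~Brown. Interlacing eigenvalues in time reversible Markov chains. \emph{Math. Oper. Res.} 24 (1999), 847--864.

\bibitem{BS} M.~Brown and Y.-S. Shao. Identifying coefficients in the spectral representation for first passage time distributions. \emph{Probab. Engrg. Inform. Sci.} 1 (1987), 69--74.

\bibitem{DF} P.~Diaconis and J.~A. Fill. Strong stationary times via a new form of duality. \emph{Ann. Probab.} 18 (1990), 1483--1522.

\bibitem{DM} P.~Diaconis and L.~Miclo. On times to quasi-stationarity for birth and death processes. \emph{J. Theoret. Probab.} 22 (2009), 558--586.

\bibitem{F1} J.~A. Fill. The passage time distribution for a birth-and-death chain: strong stationary duality gives a first stochastic proof. \emph{J. Theoret. Probab.} 22 (2009), 543--557.

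\bibitem{F2} J.~A. Fill. On hitting times and fastest strong stationary times for skip-free and more general chains. \emph{J. Theoret. Probab.} 22 (2009), 587--600.

\bibitem{FL} J.~A. Fill and V.~Lyzinski. Hitting times and interlacing eigenvalues: a stochastic approach using intertwinings. \emph{J. Theoret. Probab.} 27 (2014), 954--981. arXiv:1201.6441.

\bibitem{HZ} W.~Hong and K.~Zhou. A note on the passage time of finite state Markov chains. arXiv:1302.5987.

\bibitem{MS} F.~Manzo and E.~Scoppola. Strong times and first hitting. arXiv:1606.07244.

\bibitem{MW} C.~A. Micchelli and R.~A. Willoughby. On functions which preserve the class of Stieltjes matrices. \emph{Linear Algebra Appl.} 23 (1979), 141--156.

\bibitem{M} L.~Miclo. On absorption times and Dirichlet eigenvalues. \emph{ESAIM Probab. Stat.} 14 (2010), 117--150.

\bibitem{MP} L.~Miclo and P.~Patie. On interweaving relations. arXiv:1910.13709.

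\end{thebibliography}

\end{document}
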